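# John curves by restarting: a short proof that thick boundaries have large visible parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gibara and Korte proved that, in an Ahlfors regular space with a Poincaré inequality, a domain with uniformly thick boundary has a large part of its boundary accessible by John curves. We give a short new proof. A cover of the visible boundary is encoded in one explicit weight. The Poincaré inequality gives curves to the boundary along which this weight has small integral, and a stopping rule turns them into a John curve.

## 1. Introduction

Let $(X,d,\mu)$ be a complete metric measure space. We assume that it is *$Q$-Ahlfors regular*,
$$c_A^{-1}r^Q\le\mu(B(x,r))\le c_Ar^Q,$$
and that it supports a *weak $(1,p)$-Poincaré inequality*: for some $c_P>0$ and $\tau\ge1$,
$$\frac1{\mu(B)}\int_B|f-f_B|\,d\mu\le c_P\,r\Big(\frac1{\mu(\tau B)}\int_{\tau B}(\operatorname{Lip}f)^p\,d\mu\Big)^{1/p}$$
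for all balls $B$ of radius $r$ and all locally Lipschitz $f$. Here $f_B$ is the mean of $f$ on $B$, and $\operatorname{Lip}f(x)=\limsup_{y\to x}|f(x)-f(y)|/d(x,y)$. The content $\mathcal H^t_\infty(E)$ is the infimum of $\sum r_i^t$ over all covers of $E$ by balls of radii $r_i$. Balls are open, curves are rectifiable, and integrals over curves are with respect to arc length.

For a domain $\Omega\subsetneq X$ write $\delta(x)=d(x,X\setminus\Omega)$. A curve is *$c$-John* in $\Omega$ if, at each of its points $z$, the remaining length is at most $c\,\delta(z)$. A domain $U$ is *$c$-John with centre $z_0$* if each of its points can be reached from $z_0$ by a curve that is $c$-John in $U$. Let $\Omega_{z_0}(c)$ be the union of all such $U\subset\Omega$. The *visible boundary* is
$$V_c(z_0)=\partial\Omega_{z_0}(c)\cap\partial\Omega=\overline{\Omega_{z_0}(c)}\setminus\Omega .$$

**Theorem 1.** *Let $0<t<s\le Q-1$ and $1\le p\le Q-t$. Suppose that for some $C_0>0$,*
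$$\mathcal H^s_\infty\big(B(\omega,\rho)\setminus\Omega\big)\ge C_0\rho^s\qquad(\omega\in\partial\Omega,\ 0<\rho<\operatorname{diam}\Omega).\tag{1}$$
*Then there are $c\ge1$ and $C>0$, depending only on the data $Q,c_A,c_P,\tau,p,s,t,C_0$, such that*
$$\mathcal H^t_\infty\big(V_c(z_0)\big)\ge C\,\delta(z_0)^t\qquad\text{for all }z_0\in\Omega .\tag{2}$$

With $t=s-\varepsilon$, this contains the main theorem of Gibara and Korte [GK, Theorem 1.1]. They assume (1) with the smaller set $B(\omega,\rho)\cap\partial\Omega$.

The range of $p$ needs a comment. The statement in [GK] reads $1\le p<\infty$, but Section 2 of that paper makes the standing assumption that $p$ is sufficiently small. Their proof uses $p=Q-s+\varepsilon/2$, or $p=1$ when $s=Q-1$, and both values are less than $Q-t$. Section 5 below shows that the statement is false for $p>Q-t$.

### Previous results

Koskela and Lehrbäck [KL] introduced condition (2) in their study of Hardy inequalities. Koskela, Nandi and Nicolau [KNN] proved it for bounded simply connected planar domains by complex analysis. Azzam [A] proved it in $\mathbb R^n$ using projections, even with chord-arc subdomains. Gibara and Korte [GK] treated Ahlfors regular spaces. Eriksson-Bique, Gibara, Korte and Shanmugalingam [EGKS2] corrected that argument and extended it to doubling measures.

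The proofs in [A, GK, EGKS2] construct a tree of separated balls, bound the size of each generation from below, and pass to a limiting Frostman measure.

The sharpest known estimate is in [EGKS1]. It reaches $t=s$ below codimension one and allows general doubling gauges. That proof does not construct a measure, and credit for first dispensing with one belongs to that paper.

### What is new

The contribution is the proof. It rests on two points.

* A restarting lemma (Lemma 2) converts *arbitrary* curves to the boundary, subject only to one integral bound, into a John curve. The lemma holds in every complete metric space and involves no measure.
* The explicit weight (6) turns any cover of the visible boundary into an input for that lemma.

The curves never have to avoid a set, and there is no small parameter to tune. No tree, counting of balls, Frostman measure, gauge function or maximal function is used. The only analytic input is Lemma 1, a known pointwise Hardy inequality, which we prove in full.

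Sections 2 and 3 contain the whole proof. Sections 4 and 5 are supplements. Section 4 shows that the method also yields the sharp exponent of [EGKS1] in Ahlfors regular spaces.

## 2. Conventions

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the data, and $a\approx b$ if $a\lesssim b\lesssim a$. We use the $5r$-covering lemma: every family of balls of bounded radii in $X$ has a countable disjoint subfamily whose fivefold dilates cover the union of the family.

**The metric.** A complete doubling space with a Poincaré inequality is proper, and its metric is quantitatively bi-Lipschitz equivalent to a geodesic one [HKST, §§8.3–8.4]. Such a change affects only the constants in Theorem 1. So, as in [GK], we assume that $X$ is geodesic.

Each $x\in\Omega$ then has a nearest point $\omega$ in $X\setminus\Omega$. This point lies in $\partial\Omega$, so $\delta(x)\le\operatorname{diam}\Omega$. Taking $\rho=\delta(x)/2$ in (1) gives
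$$\mathcal H^s_\infty\big(B(x,2\delta(x))\setminus\Omega\big)\gtrsim\delta(x)^s.\tag{3}$$

**The exponent.** Hölder's inequality allows us to increase $p$. In Section 3 we therefore assume
$$Q-s<p<Q-t .$$
The borderline case $p=Q-t>1$, which [GK] does not treat, reduces to this one by the Keith–Zhong theorem [KZ]. That theorem says that in a complete doubling space, a $(1,p)$-Poincaré inequality with $p>1$ implies one with a smaller exponent, quantitatively. It is used nowhere else.

**John curves end in the visible boundary.** Let $\gamma$ be a $c$-John curve from $z_0$ to $\xi\in\partial\Omega$, parametrized by the remaining length $u$. Put
$$U=\bigcup_{u>0}B(\gamma(u),u/c)\subset\Omega.$$
To reach $z\in B(\gamma(u),u/c)$ from $z_0$, follow $\gamma$ to $\gamma(u)$ and then a geodesic to $z$. At $\gamma(v)$, where $v\ge u$, the remaining length is at most $v-u+u/c\le v\le c\,d(\gamma(v),X\setminus U)$. At a point $z'$ of the geodesic it is at most $u/c-d(\gamma(u),z')\le d(z',X\setminus U)$. Hence $U$ is $c$-John with centre $z_0$, and $\xi\in V_c(z_0)$.

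A geodesic to a nearest boundary point is $1$-John, so $V_c(z_0)$ is nonempty. It is also compact, since it is closed and lies within distance $c\,\delta(z_0)$ of $z_0$.

## 3. Proof of Theorem 1

### Step 1. A curve to the complement

The first lemma is the pointwise Hardy inequality [H, KLT], in the curve form studied in [EV]. Its proof is the standard argument of [HK, Theorem 5.9]. It gives no control on how close the curve comes to $\partial\Omega$ along the way.

**Lemma 1.** *Let $x\in\Omega$ and $r=\delta(x)$. Let $g:X\to(0,\infty)$ be continuous, with*
$$\int_{B(x,\rho)}g^p\,d\mu\le K r^{-p}\rho^Q\qquad\text{for all }\rho>0.\tag{4}$$
*Then some curve $\gamma$ from $x$ to $X\setminus\Omega$ has $\int_\gamma g\le A$, where $A$ depends only on $K$ and the data.*

*Proof.* Implicit constants here may depend on $K$. Replacing $d,\mu,g$ by $d/r,\ \mu/r^Q,\ rg$, we may assume $r=1$. Let $E=B(x,2)\setminus\Omega$.

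Suppose that every $y\in E$ is the centre of a ball $B$ of some radius $\rho\le4\tau$ with $\int_Bg^p\,d\mu>\Lambda\rho^s$. The $5r$-covering lemma and (3) give
$$1\lesssim\mathcal H^s_\infty(E)\le\frac{5^s}{\Lambda}\int_{B(x,6\tau)}g^p\,d\mu\lesssim\frac1\Lambda .$$
This is false for a large constant $\Lambda$. So there is $y\in E$ such that
$$\int_{B(z,\rho)}g^p\,d\mu\lesssim\rho^s\qquad(0<\rho\le4\tau)$$
holds for $z=y$. By (4) it also holds for $z=x$.

Let $f(z)$ be the infimum of $\int_\gamma g$ over curves from $x$ to $z$. Since $X$ is geodesic and $g$ is continuous, $f$ is locally Lipschitz with $\operatorname{Lip}f\le g$. Also $f(x)=0$.

Put $B_j=B(y,2^{2-j})$ for $j\ge0$ and $B_j=B(x,2^{2+j})$ for $j<0$. Of any two consecutive balls, one contains the other and has twice its radius. The Poincaré inequality gives
$$f(y)\le\sum_{j\in\mathbb Z}|f_{B_{j+1}}-f_{B_j}|\lesssim\sum_{j\in\mathbb Z}2^{-|j|}\big(2^{|j|(Q-s)}\big)^{1/p}\lesssim1,$$
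because $p>Q-s$. ∎

### Step 2. Restarting

**Lemma 2.** *Let $w:X\to(0,\infty)$ be continuous, and put*
$$\Phi=\delta w,\qquad g_x=\frac1{\delta(x)}+\frac{w}{\Phi(x)}\quad(x\in\Omega).$$
*Let $A\ge1$, and suppose that every $x\in\Omega$ is joined to $X\setminus\Omega$ by a curve along which $\int g_x\le A$. Then every $z_0\in\Omega$ is joined to $\partial\Omega$ by a $2Ae^{2A}$-John curve $\gamma$ with*
$$\int_\gamma w\le2A\,\Phi(z_0).$$

*Proof.* Follow the given curve from $x$. The function
$$\delta g_x=\frac{\delta}{\delta(x)}+\frac{\Phi}{\Phi(x)}$$
equals $2$ at its start and $0$ at its end. Stop at the first point $x'$ where this function equals $1/2$, and let $\sigma$ be the arc travelled.

On $\sigma$ we have $\delta g_x\ge1/2$. Hence $\sigma\subset\Omega$ and $\int_\sigma1/\delta\le2A$. Since $\delta$ is $1$-Lipschitz, $\log\delta$ varies by at most $2A$ along $\sigma$. Thus
$$\begin{gathered}\delta(x')\le\tfrac12\delta(x),\qquad\Phi(x')\le\tfrac12\Phi(x),\\ \ell(\sigma)\le A\delta(x),\qquad\int_\sigma w\le A\Phi(x),\qquad\delta\ge e^{-2A}\delta(x)\ \text{ on }\sigma.\end{gathered}\tag{5}$$

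Now put $z_{k+1}=z_k'$, and concatenate the arcs $\sigma_k$ from $z_k$ to $z_{k+1}$. By (5), the length remaining after a point $z\in\sigma_k$ is at most
$$\sum_{j\ge k}A\delta(z_j)\le2A\,\delta(z_k)\le2Ae^{2A}\delta(z).$$
By completeness the resulting curve $\gamma$ has an endpoint, which lies in $\partial\Omega$ because $\delta(z_k)\to0$. Finally, $\int_\gamma w\le\sum_kA\Phi(z_k)\le2A\Phi(z_0)$. ∎

### Step 3. The weight of a cover

Let $\alpha=t+p<Q$. For a finite nonempty family of balls $B(a_i,r_i)$, define
$$D_i(x)=r_i+d(x,a_i),\qquad w(x)=\Big(\sum_i\frac{r_i^t}{D_i(x)^{\alpha}}\Big)^{1/p}.\tag{6}$$
Each term has the familiar $A_1$ property of a power weight:
$$\int_{B(x,\rho)}D_i^{-\alpha}\,d\mu\lesssim\rho^Q\big(\rho+D_i(x)\big)^{-\alpha}\qquad(x\in X,\ \rho>0).\tag{7}$$
Indeed, if $\rho\le D_i(x)/2$, then $D_i\ge D_i(x)/2$ on the ball. Otherwise $B(x,\rho)\subset B(a_i,3\rho)$, and summing over dyadic annuli about $a_i$ bounds the integral by a constant times $\sum_{k\ge0}(2^{-k}\rho)^{Q-\alpha}\lesssim\rho^{Q-\alpha}$.

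Multiplying (7) by $r_i^t$ and summing gives
$$\int_{B(x,\rho)}w^p\,d\mu\lesssim\rho^Qw(x)^p.\tag{8}$$
So for every $x\in\Omega$, the function $g_x=\delta(x)^{-1}(1+w/w(x))$ satisfies (4) with $K\lesssim1$. By Lemma 1, the hypothesis of Lemma 2 holds with a constant $A\ge1$ that depends only on the data, and not on the family of balls. Fix
$$c=2Ae^{2A}.$$

Let $z_0\in\Omega$, and let the balls $B(a_i,r_i)$ cover $V_c(z_0)$. We must show that $\sum r_i^t\gtrsim\delta(z_0)^t$. We may assume that all $r_i<\delta(z_0)$. By compactness we may also assume that the cover is finite and that each ball meets $V_c(z_0)$. Then $D_i(z_0)\ge\delta(z_0)$ for all $i$, so the weight (6) of this cover satisfies
$$\Phi(z_0)^p=\delta(z_0)^p\sum_i\frac{r_i^t}{D_i(z_0)^{t+p}}\le\delta(z_0)^{-t}\sum_ir_i^t.\tag{9}$$

Let $\gamma$ be the $c$-John curve given by Lemma 2. It ends in $V_c(z_0)$, hence in some ball $B(a_j,r_j)$. Its length is at least $\delta(z_0)>r_j$. On its final arc of length $r_j$ we have $D_j\le3r_j$, and therefore $w\ge3^{-\alpha/p}/r_j$. Consequently
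$$3^{-\alpha}\le\Big(\int_\gamma w\Big)^p\le(2A)^p\,\Phi(z_0)^p\le(2A)^p\,\delta(z_0)^{-t}\sum_ir_i^t .$$
This proves Theorem 1. ∎

## 4. Supplement: the sharp exponent

The endpoint $t=s$ is due to [EGKS1]. We show that it follows from the same weight and a similar stopping rule. We do not recover the general gauges of that paper, or its finer dependence of the constants on $C_0$.

**Theorem 2.** *If $s>0$, $1\le p<Q-s$ and (1) holds, then (2) holds with $t=s$.*

*Proof.* Take $t=s$, and define $w$ by (6) for any finite nonempty family of balls. Since $\alpha=t+p<Q$, (7) and (8) still hold. Put $\lambda=\Phi(z_0)$.

Let $x\in\Omega$ satisfy $\Phi(x)\le\lambda$, and write $r=\delta(x)$ and $\rho_j=2^{1-j}r$. We describe one stage of the construction, starting at $x$.

*Choosing a target.* Let $N(y,\rho)=\sum_{i:\,D_i(y)<\rho}r_i^t$. Then
$$N(x,3r)\le(3r)^\alpha w(x)^p\lesssim\lambda^pr^t.$$
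Disjoint balls $B(y,\rho)$ with $y\in B(x,2r)$ and $\rho\le r$ count disjoint sets of indices, and all these indices are counted in $N(x,3r)$. The covering argument of Lemma 1 therefore gives $y\in B(x,2r)\setminus\Omega$ with $N(y,\rho)\lesssim\lambda^p\rho^t$ for all $\rho\le r$.

If $D_i(y)\ge r$, then $D_i(x)\le3D_i(y)$. Grouping the other indices dyadically and using (7), we get for $j\ge1$
$$\rho_j^{-Q}\int_{B(y,\rho_j)}w^p\,d\mu\lesssim w(x)^p+\sum_{k=1}^j\rho_k^{-\alpha}N(y,\rho_k)\lesssim(\lambda/\rho_j)^p.$$
So there are points $y_j\in B(y,\rho_j)$, with $y_0=x$, such that $\rho_jw(y_j)\lesssim\lambda$.

By (8), the function $g=1/\rho_j+w/\lambda$ satisfies (4) at both $y_j$ and $y_{j+1}$, with $\rho_j$ in place of $r$ and $K\lesssim1$. The telescoping argument of Lemma 1, with $Q$ in place of $s$, joins $y_j$ to $y_{j+1}$ by a curve $\gamma_j$ with
$$\int_{\gamma_j}\Big(\frac1{\rho_j}+\frac w\lambda\Big)\lesssim1.$$

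*Stopping.* Follow $\gamma_0,\gamma_1,\dots$, and stop at the first point $x'$, if there is one, where $\delta\le r/2$ and $\Phi\le\lambda$. Up to and including that point we have $\delta\cdot(2/r+w/\lambda)\ge1$. Hence $\delta(y_j)\approx\rho_j$ for each $y_j$ reached, and $\int1/\delta\lesssim1$ along the travelled part of $\gamma_j$. It follows that $\delta\approx\rho_j$ on that part.

*Restarting.* Begin at $z_0$, and start a new stage at every stopping point. A stage starting at $x$ has length $\lesssim\delta(x)$, and $\delta(x')\le\delta(x)/2$. So the total length remaining after a point of $\gamma_j$ is $\lesssim\rho_j+\delta(x')\lesssim\rho_j$, where the term $\delta(x')$ is absent if the stage never stops. We obtain a $c$-John curve to a point $\xi\in\partial\Omega$, with $c$ depending only on the data. The initial points $v_0=z_0,v_1,\dots$ of its successive arcs satisfy
$$\Phi(v_n)\lesssim\lambda,\qquad\delta(v_{n+1})\approx\delta(v_n),\qquad\delta(v_n)\to0.$$

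Now apply this construction to a cover of $V_c(z_0)$, reduced as in Step 3. Let $\xi\in B(a_i,r_i)$. Since $r_i<\delta(z_0)$, some $v_n$ has $\delta(v_n)\approx r_i$. Then $D_i(v_n)\le2r_i+c\,\delta(v_n)\lesssim r_i$, so $1\lesssim\Phi(v_n)\lesssim\Phi(z_0)$. Inequality (9) finishes the proof. ∎

## 5. Supplement: the condition $p\le Q-t$ cannot be relaxed

**Proposition 3.** *Let $Q=n\ge2$ be an integer, $0<t<s\le n-1$ and $p>n-t$. There are a complete $n$-Ahlfors regular space with a weak $(1,p)$-Poincaré inequality and a domain in it for which (1) holds, even with $B(\omega,\rho)\cap\partial\Omega$, but (2) fails for all $c$ and $C$.*

*Proof.* We may assume $p\le n$. Choose $k$ with $n-p<k<t$. Let $F\subset\mathbb R^{n-1}\times\{0\}$ be a closed, unbounded, $k$-Ahlfors regular set containing $0$, for example a product of unbounded self-similar Cantor sets.

Let $X$ consist of two copies of $\mathbb R^n$ glued along $F$, with the path metric and Lebesgue measure on each copy. This space is complete and $n$-Ahlfors regular. The gluing theorem [HK, Theorem 6.15] states that such a space inherits the weak $(1,p)$-Poincaré inequality if $\mathcal H^k_\infty(F\cap B(a,\rho))\gtrsim\rho^k$ for all $a\in F$ and $\rho>0$, with $k>n-p$. This is the case here.

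Let $\Omega$ be $X$ minus the half-space $\{x_n\ge1\}$ of the second copy. Its boundary is a hyperplane, so it has the required thickness. Let $z_0=Re_n$ in the first copy, so that $\delta(z_0)=R+1$.

Any $c$-John curve from $z_0$ to the second copy passes through a point $a\in F$ with $|a|\le c(R+1)$. Since $\delta(a)=1$, the curve ends within distance $c$ of $a$. So, for fixed $c$, the set $V_c(z_0)$ is covered by $O(R^k)$ balls of radius $2c$. Therefore
$$\mathcal H^t_\infty(V_c(z_0))=O(R^k)=o\big(\delta(z_0)^t\big)\qquad\text{as }R\to\infty.\qquad∎$$
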